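# The Ginzburg–Landau functional with a random and rapidly oscillating pinning term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimizers of a pinned Ginzburg–Landau energy under a Dirichlet condition of degree $d>0$, when the pinning term is random and varies at a scale $\delta\to0$. For media built from independent cells of finitely many types, we assume no dilution and no relation between $\delta$ and the coherence length $\varepsilon$. With probability tending to one, minimizers have exactly $d$ zeros, and these asymptotically minimize the renormalized energy of the homogenized medium. The minimal energy is deterministic up to $o(1)$. If a cell can be filled with impurity and $\varepsilon\ll\delta\sqrt{|\ln\delta|}$, the vortices are pinned by rare clusters of radius $\delta\sqrt{|\ln\delta|}$, which produce a term in $\ln|\ln\delta|$. Ergodicity alone does not give a deterministic location: for impurities with power-law radii, the vortices converge in law to an explicit random configuration. A single vortex then follows a Gibbs law for the renormalized energy.

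## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth, bounded and simply connected domain. Fix $b\in(0,1)$ and $g\in C^\infty(\partial\Omega,\mathbb S^1)$ of degree $d>0$. Given a measurable $a:\mathbb R^2\to[b,1]$, set $a_\delta=a(\cdot/\delta)$ and
$$E_\varepsilon(u)=\frac12\int_\Omega\Big\{|\nabla u|^2+\frac1{2\varepsilon^2}(a_\delta^2-|u|^2)^2\Big\},\qquad u\in H^1_g=\{u\in H^1(\Omega,\mathbb C): u|_{\partial\Omega}=g\}.$$
This is the simplified model of a type II superconductor. The impurities are the regions where $a_\delta<1$, and the vortices are the zeros of minimizers. In a real sample the impurities are placed at random. We ask where the vortices go in that case.

For $a\equiv1$, Bethuel, Brezis and Hélein [BBH] proved that there are $d$ vortices, converging to a minimizer of a renormalized energy $W_g$. Lassoued and Mironescu [LM] showed that a fixed impurity traps the vortices. Aftalion, Sandier and Serfaty [ASS] studied the magnetic functional with a smooth oscillating pinning term.

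Dos Santos [D1] treated discontinuous periodic pinning terms with $|\ln\delta|^3\ll|\ln\varepsilon|$. He proved quantization and pinning, and showed that $W_g$ still governs the location when the impurities are diluted. He also showed that, among diluted impurities of several prescribed sizes, the largest capture the vortices.

Alicandro, Braides, Cicalese, De Luca and Piatnitski [ABCDP] computed the $\Gamma$-limit at order $|\ln\varepsilon|$ for a periodic weight in the gradient term. They proposed the next order and the random case as further problems. Dos Santos, Rodiac and Sandier [DRS] considered random pinning terms with $\delta\ll\varepsilon$, at leading order. For the Allen–Cahn energy, Morfe and Wagner [MW] study regimes governed by rare events of a random medium. We know of no earlier result that counts or locates individual vortices in a random medium.

**Construction 1 (independent cells).** Let $Y=[-\frac12,\frac12)^2$ and let $(\omega_z)_{z\in\mathbb Z^2}$ be independent, identically distributed *labels*. For a fixed measurable function $\mathsf a$ with values in $[b,1]$, set
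$$a(y)=\mathsf a\big(y-z,(\omega_{z+j})_{|j|_\infty\le1}\big)\qquad\text{for }y\in z+Y .$$
Examples are the random checkerboard, and the medium of [D1] in which each impurity is present with a given probability.

We use the decoupling of [LM]. Let $U$ be the minimizer of $E_\varepsilon$ with boundary value $1$. Then $b\le U\le1$, and $E_\varepsilon(Uv)=E_\varepsilon(U)+F(v)$ for $v\in H^1_g$, where
$$F(v)=\frac12\int_\Omega\Big\{U^2|\nabla v|^2+\frac1{2\varepsilon^2}U^4(1-|v|^2)^2\Big\}.$$
It therefore suffices to study the minimizers of $F$.

The whole-plane analogue of $U$ is the solution $\rho=\rho[a_\delta]$, with values in $[b,1]$, of
$$-\varepsilon^2\Delta\rho=\rho(a_\delta^2-\rho^2)\quad\text{in }\mathbb R^2.$$
Thus $\rho=\varrho_{\varepsilon/\delta}(\cdot/\delta)$, where $\varrho_\tau$ is the solution for $\varepsilon=\tau$ and $\delta=1$. We put $\varrho_0=a$ and $\varrho_\infty=(\mathbb E\int_Ya^2)^{1/2}$. If $a$ is $\mathbb Z^2$-stationary and ergodic, so is $\varrho_\tau$. We denote by $A(\tau)$ the homogenized matrix of $\varrho_\tau^2$, and set $\sigma(\tau)=\sqrt{\det A(\tau)}$.

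**Proposition 1.** Let $\Gamma_\varepsilon(x)=\varepsilon^{-2}(1+\ln^+(\varepsilon/|x|))e^{-c|x|/\varepsilon}$, with $c=c(b)>0$ small.

1. For measurable $a_1,a_2$ with values in $[b,1]$, $|\rho[a_1]-\rho[a_2]|\le C\,\Gamma_\varepsilon*|a_1-a_2|$.
2. In $\Omega$, $0\le U-\rho\le Ce^{-c\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon}$.
3. Let $a$ be stationary and ergodic. Then $A(\cdot)$ is continuous on $[0,\infty]$. If $\varepsilon_n,\delta_n\to0$ and $\varepsilon_n/\delta_n\to\tau$, every subsequence has a further subsequence along which, almost surely, $\rho^2$ H-converges to $A(\tau)$ on bounded sets.

The proof is in Appendix A.

For a positive definite matrix $A$, let $\sigma=\sqrt{\det A}$ and $T=\sigma^{1/2}A^{-1/2}$. The *homogenized renormalized energy* is
$$W_A(x_1,\dots,x_d)=\sigma\,W_{g\circ T^{-1}}(Tx_1,\dots,Tx_d),$$
where the right-hand side is the energy of [BBH] in $T\Omega$. It tends to $+\infty$ when two points collide or a point approaches $\partial\Omega$.

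**Theorem 1.** Let $a$ be given by Construction 1, with finitely many labels. Let $\varepsilon_n,\delta_n\to0$ with $\varepsilon_n/\delta_n\to\tau\in[0,\infty]$, and let $A=A(\tau)$. There are deterministic numbers $e_n$, independent of $\Omega$ and $g$, with the following property. For every $\kappa>0$ there is $L$ such that, for large $n$ and with probability at least $1-\kappa$, every minimizer $v$ of $F$ satisfies:

- **Quantization.** $v$ has exactly $d$ zeros $x_1,\dots,x_d$. They are nondegenerate and of degree $1$, and $|v|\ge1/2$ outside $\bigcup_iB(x_i,L\varepsilon_n)$.
- **Location.** $W_A(x_1,\dots,x_d)\le\min W_A+\kappa$.
- **Energy.** $|F(v)-d\,e_n-\min W_A|\le\kappa$.

**Remark.**

1. The ratio $\varepsilon_n/\delta_n$ always converges along a subsequence, so all regimes are covered.
2. If the law of $a$ is invariant under a quarter turn, then $W_A=\sigma W_g$. The vortices then go to the same places as in a pure sample.
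3. The cost of a vortex varies from cell to cell by amounts at least as large as $W_A$. Moreover, each vortex chooses among about $\delta^{-2}$ cells, so it sits where the medium is least typical. Theorem 1 holds because the best costs available in any two macroscopic regions agree up to $o(1)$.

## 2. Main results

We now describe the pinning sites and compute $e_n$ up to $O(1)$. Let
$$\Lambda=\max\big(\varepsilon,\ \delta\sqrt{|\ln\delta|}\big).\tag{2.1}$$

**Theorem 2.** In Construction 1, assume that some label has positive probability and gives $a\equiv b$ when it is placed at every site. There are $C$ and $L$ such that the following holds for small $\varepsilon$ and $\delta$, with probability at least $1-2\delta$. Every minimizer $v$ has the quantization property of Theorem 1, and
$$\Big|F(v)-\pi d\,\sigma(\varepsilon/\delta)\,|\ln\Lambda|-\pi d\,b^2\ln\frac\Lambda\varepsilon\Big|\le C.\tag{2.2}$$
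Moreover, each zero $x_i$ satisfies
$$\sum_{k\ge0,\ 2^{-k}\Lambda\ge\varepsilon}\ \frac1{|B(x_i,2^{-k}\Lambda)|}\int_{B(x_i,2^{-k}\Lambda)}(a_\delta-b)\le C.\tag{2.3}$$

**Remark.**

1. If $\varepsilon\ll\delta\sqrt{|\ln\delta|}$, (2.3) says that each vortex is the center of a disc of radius comparable to $\Lambda$ that is almost filled with impurity. Such a disc contains a number of cells of order $|\ln\delta|$.
2. Consider the checkerboard with values $b$ and $1$, each with probability $1/2$. Then $\sigma(0)=b$ by duality, and $\sigma(\tau)-b=O(\tau^\alpha)$ for some $\alpha>0$, by Proposition 1 and (3.4) below. For $\varepsilon\le\delta^2$ this gives
$$\min F=\pi d\Big[b^2\ln\frac\delta\varepsilon+b\,|\ln\delta|-\frac{b(1-b)}2\ln|\ln\delta|\Big]+O(1).$$
3. Pinning by clusters persists when $\delta\ll\varepsilon\ll\delta\sqrt{|\ln\delta|}$. In this window $U$ tends to $\varrho_\infty$ in $L^1$, but it is close to $b$ inside the clusters. Hence the uniform convergence stated for random media in the arXiv version of [DRS, Theorem 1.1] needs a condition stronger than $\delta\ll\varepsilon$.

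Next we allow impurities of unbounded size.

**Construction 2 (power-law radii).** Let $(t_z)_{z\in\mathbb Z^2}$ be independent, identically distributed and nonnegative. Assume that $\mathbb P(t_z<1/2)>0$ and that $\mathbb P(t_z>t)\sim c_*t^{-\beta}$ as $t\to\infty$, with $\beta>2$ and $c_*>0$. Set $a=b$ in $\bigcup_zB(z,t_z)$ and $a=1$ elsewhere.

This medium is stationary and mixing. By symmetry $A(\tau)=\sigma(\tau)\mathrm{Id}$, and $\sigma(\tau)>b^2$ by the harmonic mean bound.

**Theorem 3.** Let $a$ be given by Construction 2, and let $\delta_n\to0$ and $\varepsilon_n/\delta_n\to\tau<\infty$. Put $\sigma=\sigma(\tau)$, $R_*=(c_*\delta_n^{\beta-2})^{1/\beta}$ and
$$\Theta=\frac{\pi(\sigma-b^2)}\beta,\qquad c_n=\pi\sigma(\varepsilon_n/\delta_n)|\ln R_*|+b^2\Big(\pi\ln\frac{bR_*}{\varepsilon_n}+\gamma\Big),$$
where $\gamma$ is the constant of [BBH, Lemma IX.1]. Let $\Pi$ be a Poisson process on $\Omega\times\mathbb R$ with intensity $dx\,e^\xi d\xi$. Minimize
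$$\sigma W_g(x_1,\dots,x_d)+\Theta(\xi_1+\dots+\xi_d)\tag{2.4}$$
over the sets of $d$ distinct points $(x_i,\xi_i)$ of $\Pi$.

Then the quantization property of Theorem 1 holds. The set of zeros converges in law to the set $\{x_1,\dots,x_d\}$ given by the almost surely unique minimizer of (2.4), and $\min F-d\,c_n$ converges in law to the minimum value.

In particular, for $d=1$ the limiting position has density proportional to $e^{-\sigma W_g(x)/\Theta}$.

Thus frozen disorder acts on the vortex like a temperature $\Theta$. In the unit disc with $g(x)=x$, the density is proportional to $(1-|x|^2)^{\beta\sigma/(\sigma-b^2)}$.

Section 3 studies $\mathbb S^1$-valued maps in rings. Section 4 reduces $F$, for an arbitrary pinning term, to a one-vortex potential plus $W_A$. Section 5 studies the extreme values of this potential and proves the theorems.

Several ideas are borrowed. The ring estimates and the boundary test function come from [D1]. Varying $\varepsilon$ to bound the potential energy goes back to Struwe [St] and to del Pino and Felmer [dPF]. The count of zeros adapts Bauman, Carlson and Phillips [BCP]. Our use of a logarithmic Sobolev inequality is in the spirit of [BKS]. The clusters of Theorem 2 are analogues of the clearings behind Lifshitz tails [Sz].

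Below, $C$, $c$ and $\alpha\in(0,1)$ are positive constants that may change from line to line. They do not depend on $\varepsilon$, $\delta$ or the realization.

## 3. Weighted Dirichlet functionals in rings

### 3.1 Arbitrary weights

A *weight* is a measurable function $p$ with values in $[b^2/4,1]$. A *phase* is a multivalued function $\varphi$ with $e^{i\varphi}\in H^1$. For a ring $G$, let $\mu_p(G)$ be the minimum of $\frac12\int_Gp|\nabla\varphi|^2$ over phases of degree $1$. We write $\mu_p(x;r,R)$ for the ring $\mathcal R(x;r,R)=B(x,R)\setminus\overline{B(x,r)}$.

A phase of degree $D$ has energy at least $D^2\mu_p(G)$. The quantity $\mu_p(x;r,R)$ increases with $p$, and lies between $\pi(\inf p)\ln\frac Rr$ and $\pi(\sup p)\ln\frac Rr$. We also have
$$\mu_p(G)=\max_H\Big\{2\pi(H_{\rm out}-H_{\rm in})-\frac12\int_Gp^{-1}|\nabla H|^2\Big\},\tag{3.1}$$
where $H\in H^1(G)$ takes constant values $H_{\rm out}$ and $H_{\rm in}$ on the two boundary curves. Indeed $\int_G\nabla\varphi\cdot\nabla^\perp H=2\pi(H_{\rm out}-H_{\rm in})$, and equality holds when $\nabla^\perp H=p\nabla\varphi$.

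We use Meyers' estimate [Me] in the following form. Suppose that $\operatorname{div}(p\nabla\varphi)=0$ in $\mathcal R(x;t/2,4t)$, with energy at most $K$ there. Then, for $0\le f\le1$,
$$\int_{\mathcal R(x;t,2t)}f|\nabla\varphi|^2\le CK\Big(t^{-2}\int_{\mathcal R(x;t,2t)}f\Big)^\alpha.\tag{3.2}$$

**Lemma 2.** The following hold with constants depending only on $b$.

1. Some phase that equals the polar angle plus a constant on each boundary circle has energy at most $\mu_p(x;r,R)+C$.
2. For $r<t<R$, $0\le\mu_p(x;r,R)-\mu_p(x;r,t)-\mu_p(x;t,R)\le C$. If $|x-y|\le r$, then $|\mu_p(x;r,R)-\mu_p(y;r,R)|\le C$.
3. If a phase of degree $1$ has energy at most $\mu_p(x;r,R)+K$, its energy in each subring $\mathcal R(x;t,2t)$ is at most $K+C$.
4. If $1/2\le|v|\le1$ in $\mathcal R=\mathcal R(x;r,R)$, then
$$\mu_{\rho^2|v|^2}(\mathcal R)\ge\mu_{\rho^2}(\mathcal R)-C-C\Big(r^{-2}\int_{\mathcal R}(1-|v|^2)^2\Big)^{\alpha/2}.$$

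*Proof.* Assertion 1 is proved in [D1, Appendix C], following Sauvageot. The first part of Assertion 2 follows by restriction and gluing. The second part follows from $\mathcal R(y;2r,R-r)\subset\mathcal R(x;r,R)$.

For Assertion 3, the energy of the two complementary subrings is at least $\mu_p(x;r,t)+\mu_p(x;2t,R)\ge\mu_p(x;r,R)-C$.

For Assertion 4, test $\mu_{\rho^2}$ with the minimizer for the weight $\rho^2|v|^2$. By Assertion 3, the dyadic rings next to the boundary contribute an error $O(1)$. In the others, apply (3.2) with $f=1-|v|^2$ and then the Cauchy–Schwarz inequality. The errors form a geometric series. ∎

### 3.2 Homogenization in rings

Fix a matrix $A$ with $b^2\le A\le1$. Let $\mathcal E(x,r)=\{y:|T(y-x)|<r\}$ and $\theta_x=\arg T(\cdot-x)$. For a square $Q$, define the symmetric matrix $A_p(Q)$ by
$$\xi\cdot A_p(Q)\xi=\min_{\phi\in H_0^1(Q)}\frac1{|Q|}\int_Qp|\xi+\nabla\phi|^2.$$
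If $p$ homogenizes to $A$, then $1/p$ homogenizes to $A/\det A$ [JKO]. Accordingly we measure the defect of homogenization by
$$\mathcal D_p(Q)=\sup_{|\xi|\le1}\xi\cdot(A_p(Q)-A)\xi+\sup_{|\xi|\le1}\xi\cdot\Big(A_{1/p}(Q)-\frac A{\det A}\Big)\xi,$$
$$S_p(G,t)=\inf_{0<h\le t}\Big\{\frac ht+\frac{h^2}{t^2}\sum_{Q\subset G}\mathcal D_p(Q)\Big\}.\tag{3.3}$$
The sum runs over the squares of the grid $h\mathbb Z^2$ contained in $G$.

By Meyers' estimate in a square,
$$|A_p(Q)-A_{\tilde p}(Q)|+|A_{1/p}(Q)-A_{1/\tilde p}(Q)|\le C\Big(\frac1{|Q|}\int_Q|p-\tilde p|^{1/\alpha}\Big)^\alpha.\tag{3.4}$$
Hence, by Jensen's inequality, if $|G|\le Ct^2$,
$$S_p(G,t)\le S_{\tilde p}(G,t)+C\Big(t^{-2}\int_G|p-\tilde p|\Big)^\alpha.\tag{3.5}$$

**Lemma 3.** Cut $G=\mathcal E(x,R)\setminus\overline{\mathcal E(x,r)}$ into concentric elliptic rings $G_k$, with inner radii $t_k$ and ratios of radii in $[2,4]$. Let $S=\sum_kS_p(G_k,t_k)$. Then
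$$\mu_p(G)\ge\pi\sigma\ln\frac Rr-CS,$$
and some phase equal to $\theta_x$ on $\partial G$ has energy at most $\pi\sigma\ln\frac Rr+CS$.

*Proof.* In $G_k$, choose $h$ almost optimal in (3.3). On each square $Q\subset G_k$, add to $\theta_x$ the function $\phi\in H^1_0(Q)$ that is optimal for $\xi=\nabla\theta_x(\text{center of }Q)$. We have $|\xi|\le C/t_k$ and $|\nabla\theta_x-\xi|\le Ch/t_k^2$ in $Q$. So the energy in $Q$ is at most
$$\frac12\int_QA\nabla\theta_x\cdot\nabla\theta_x+C\frac{h^2}{t_k^2}\Big(\mathcal D_p(Q)+\frac h{t_k}\Big).$$
The uncovered part of $G_k$ has area at most $Cht_k$. Since $\frac12\int_GA\nabla\theta_x\cdot\nabla\theta_x=\pi\sigma\ln\frac Rr$, the upper bound follows.

For the lower bound, correct $H=\sigma\ln|T(\cdot-x)|$ in the same way for the weight $1/p$, and use (3.1). ∎

The next estimate holds at all points at once, including the atypical ones. It is proved in Appendix B.

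**Proposition 4.** Let $a$ be given by Construction 1, with arbitrary labels. Let $A=A(\varepsilon/\delta)$ and let $O$ be a bounded set. For small $\varepsilon$ and $\delta$, with probability at least $1-\delta$,
$$S_{\rho^2}\big(B(x,4t/b),t\big)\le C(\Lambda/t)^\alpha\qquad\text{for all }x\in O\text{ and }\Lambda\le t\le1.$$
The constants depend only on $b$ and $O$.

## 4. The pinned Ginzburg–Landau functional

In this section the pinning term is deterministic and arbitrary. We write $F(v;G)$ for the energy in a set $G$.

### 4.1 Upper bound, bad discs and quantization

Define the *pinning potential* and its infimum by
$$M(x)=\mu_{\rho^2}(x;\varepsilon,1),\qquad M_*=\inf_{\overline\Omega}M.$$
Let $y_1,\dots,y_d\in\Omega$ be at distance at least $\eta$ from each other and from $\partial\Omega$. Glue together cores of radius $\varepsilon$, the phases given by Lemma 2.1 in $\mathcal R(y_i;\varepsilon,\eta/4)$, and a smooth outer map. With Proposition 1.2, this gives
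$$\min F\le\sum_iM(y_i)+C(\eta).\tag{4.1}$$
So, if $M$ is almost minimal at $d$ such points, then
$$\min F\le dM_*+C_0.\tag{4.2}$$

**Proposition 5.** For each $C_0$ there are $\varepsilon_0,\eta,L,C>0$, depending only on $C_0,\Omega,g,b$, with the following property. If $\varepsilon<\varepsilon_0$ and (4.2) holds, then every minimizer $v$ satisfies:

1. $v$ has exactly $d$ zeros $x_i$, which are nondegenerate and of degree $1$, and $|v|\ge1/2$ outside $\bigcup_iB(x_i,L\varepsilon)$;
2. the zeros are at distance at least $\eta$ from each other and from $\partial\Omega$;
3. $M(x_i)\le M_*+C$ and $F(v)\ge dM_*-C$;
4. $\varepsilon^{-2}\int_\Omega(1-|v|^2)^2\le C$, and $F(v;\Omega\cap B(y,t))\le C$ whenever $t\le\varepsilon$ or $B(y,2t)$ contains no zero.

*Proof.* It suffices to take a sequence of instances with $\varepsilon\to0$ and prove the conclusions along a subsequence, with constants depending on the sequence. Uniform constants then follow by contradiction.

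For $s\in[\varepsilon,1]$, let $F^s$ be $F$ with $1/\varepsilon^2$ replaced by $1/s^2$ and with $U$ unchanged. Let $P^s$ be its potential part, and let $m(s)=\min F^s$.

**Step 1. A lower bound when the potential part is bounded.** Let $s\to0$, and let $v$ minimize $F^s$ with $P^s(v)=O(1)$. Then $|v|\le1$. The De Giorgi–Nash estimate, up to the boundary, gives $|v(x)-v(y)|\le C(|x-y|/s)^\alpha$. Each point where $|v|<1/2$ therefore carries potential energy at least $c$ within distance $s/2$. So $\{|v|<1/2\}$ is covered by a bounded number of *bad discs* of radius $s$, centered in $\overline\Omega$.

Let $Z$ consist of their centers, together with a nearest point of $\partial\Omega$ to each center. Extend $v$ outside $\Omega$ by a fixed smooth $\mathbb S^1$-valued extension of $g$.

Along a subsequence, there are scales $s=\lambda_0\ll\lambda_1\ll\dots\ll\lambda_q=1$ such that each distance between points of $Z$ is either $O(s)$ or comparable to some $\lambda_k$. For $k<q$, the relation $|z-z'|=O(\lambda_k)$ divides $Z$ into *clusters of level $k$*. Choose a point $z_{\mathcal C}$ in each cluster $\mathcal C$, on $\partial\Omega$ if possible. For a large constant $N$, the rings
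$$\mathcal R_{\mathcal C}=\mathcal R(z_{\mathcal C};N\lambda_k,\lambda_{k+1}/N)$$
are pairwise disjoint and avoid the bad discs. Let $D_{\mathcal C}$ be the degree of $v$ in $\mathcal R_{\mathcal C}$, and let $l_{\mathcal C}=\ln(\lambda_{k+1}/\lambda_k)\to\infty$.

The degrees at the top level sum to $d$. The degree of a cluster of positive level is the sum of the degrees of its subclusters at the next lower level. Descending level by level, we can therefore choose $x_1,\dots,x_d\in Z$, possibly with repetitions, such that
$$n_{\mathcal C}:=\#\{i:x_i\in\mathcal C\}\le\max(D_{\mathcal C},0)\qquad\text{for every }\mathcal C.$$

Write $v=|v|e^{i\varphi}$, $p=\rho^2|v|^2$ and $I_{\mathcal C}=\frac12\int_{\mathcal R_{\mathcal C}}p|\nabla\varphi|^2$. Then $I_{\mathcal C}\ge D_{\mathcal C}^2\mu_p(\mathcal R_{\mathcal C})$.

This bound improves if $D_{\mathcal C}\ne0$ and $\mathcal C$ meets $\partial\Omega$. In that case the ring contains a sector of angle $\pi/2$ lying outside $\Omega$, and $|\nabla\varphi|\le C$ there. Let $\varphi_0$ be the phase of degree $1$ that is linear in the polar angle in this sector and constant elsewhere. Testing with $(1-t)\varphi+tD_{\mathcal C}\varphi_0$ gives
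$$D_{\mathcal C}^2\mu_p(\mathcal R_{\mathcal C})\le(1-t)^2I_{\mathcal C}+CD_{\mathcal C}^2(t^2l_{\mathcal C}+1).$$
Since $\mu_p(\mathcal R_{\mathcal C})\ge c\,l_{\mathcal C}$, a small fixed $t$ yields $I_{\mathcal C}\ge D_{\mathcal C}^2\mu_p(\mathcal R_{\mathcal C})+c\,l_{\mathcal C}$. Put $\iota_{\mathcal C}=1$ for these clusters and $\iota_{\mathcal C}=0$ for the others.

By Lemmas 2.2 and 2.4, $\sum_{\mathcal C\ni x_i}\mu_p(\mathcal R_{\mathcal C})=\mu_{\rho^2}(x_i;s,1)+O(1)$. Since $U\ge\rho$, we obtain
$$F^s(v)+O(1)\ge\sum_{D_{\mathcal C}\ne0}I_{\mathcal C}\ge\sum_i\mu_{\rho^2}(x_i;s,1)+c\sum_{\mathcal C}(D_{\mathcal C}^2-n_{\mathcal C}+\iota_{\mathcal C})\,l_{\mathcal C}-O(1).\tag{4.3}$$
The terms of the last sum are nonnegative. In particular, by Lemma 2.2,
$$m(s)\ge dM_*-\pi d\ln\frac s\varepsilon-O(1).\tag{4.4}$$
If $s$ stays away from $0$, then (4.4) is trivial.

**Step 2. The potential part is bounded.** The function $m$ is nonincreasing in $s$ and concave in $s^{-2}$. For almost every $s$, every minimizer $v_s$ of $F^s$ satisfies $-sm'(s)=2P^s(v_s)$.

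Let $J$ be the set of $s\in[2\varepsilon,1]$ for which some minimizer has $P^s\le\pi d$. Let $s_*=\inf(J\cup\{1\})$, and choose $s\in J\cup\{1\}$ with $s\le2s_*$. Integrating $m'$ over $(2\varepsilon,s_*)$ and using (4.4), we get
$$m(\varepsilon)\ge m(s)+2\pi d\ln\frac{s_*}{2\varepsilon}\ge dM_*+\pi d\ln\frac s\varepsilon-O(1).$$
By (4.2), $s=O(\varepsilon)$, and so $s\in J$. Let $v_s$ be the corresponding minimizer, and let $v$ minimize $F$. Adding the inequalities $F(v)\le F(v_s)$ and $F^s(v_s)\le F^s(v)$ gives
$$\int_\Omega U^4(1-|v|^2)^2\le\int_\Omega U^4(1-|v_s|^2)^2=O(\varepsilon^2).$$

**Step 3. Degrees and separation.** Apply (4.3) with $s=\varepsilon$ and compare with (4.2). This gives Assertion 3. Since $l_{\mathcal C}\to\infty$, it also gives $\iota_{\mathcal C}=0$ and $D_{\mathcal C}^2=n_{\mathcal C}$. Hence $D_{\mathcal C}=n_{\mathcal C}\in\{0,1\}$ for every cluster. At the top level, this is Assertion 2 for the points $x_i$.

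All the inequalities leading to (4.3) are now equalities up to $O(1)$. Thus $F(v)-\sum_{D_{\mathcal C}=1}I_{\mathcal C}=O(1)$, and $I_{\mathcal C}\le\mu_p(\mathcal R_{\mathcal C})+O(1)$ when $D_{\mathcal C}=1$. A ball as in Assertion 4 meets only a bounded number of dyadic subrings of these rings. Lemma 2.3 then gives Assertion 4 for the points $x_i$.

**Step 4. There are no other bad discs.** Suppose that $|v(y)|<1/2$ and $\min_i|y-x_i|\gg\varepsilon$.

Assume first that $\operatorname{dist}(y,\partial\Omega)\gg\varepsilon$. Choose $t$ with $\varepsilon\ll t\le\sqrt\varepsilon$ such that $B(y,2t)\subset\Omega$ contains no $x_i$. The energy in $B(y,t)$ is bounded. So there is $t'\in(\sqrt{\varepsilon t},t)$ such that the energy on $\partial B(y,t')$ is $o(1/t')$. On this circle, $v$ is uniformly close to a constant of modulus one, which we may take to be $1$.

Extend the phase to the disc as a function homogeneous of degree one. Interpolate the modulus to $1$ across a layer of width $\varepsilon$. This competitor has energy $o(1)$, whereas $F(v;B(y,\varepsilon))\ge c$. This contradicts minimality.

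If $\operatorname{dist}(y,\partial\Omega)=O(\varepsilon)$, flatten the boundary and divide $v$ by a smooth extension of $g$. The same construction then works in half-discs centered on the boundary.

Hence $|v|\ge1/2$ outside $\bigcup_iB(x_i,L\varepsilon)$, with degree $1$ around each disc. Appendix C shows that each disc contains a single zero, which is nondegenerate. Moving $x_i$ to this zero changes only the constants. ∎

### 4.2 Asymptotic expansion of the energy

To reach the precision $o(1)$, we include the core in the potential. Fix $A$ as in Section 3.2, and let $F_\rho$ be $F$ with $U$ replaced by $\rho$. For $L\ge1$ and small $r$, set
$$V_{L,r}(x)=\pi\sigma|\ln r|+\inf_wF_\rho\big(w;\mathcal E(x,r)\big).$$
The infimum is over maps $w$ such that $w=e^{i\theta_x}$ on $\partial\mathcal E(x,r)$, $|w|\le1$, and $|w|\ge1/2$ outside $B(x,L\varepsilon)$. The constraints are weakly closed, so it is attained.

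**Lemma 6.** Let $\varepsilon\le\ell\le cr/L$. Then
$$V_{L,r}(x)=\pi\sigma|\ln r|+\mu_{\rho^2}(x;\varepsilon,r)+O(1).$$
A minimizer $w$ satisfies $\varepsilon^{-2}\int(1-|w|^2)^2\le C$. Its energy, viewed as a measure $\mathfrak e$, satisfies
$$\mathfrak e(B(x,\ell))\le C\Big(1+\ln\frac\ell\varepsilon\Big),\qquad\sum_Q\mathfrak e\big(Q\setminus B(x,\ell)\big)^2\le C,\tag{4.5}$$
where $Q$ runs over a grid of mesh $\ell$. The constants depend only on $b$ and $L$.

*Proof.* The upper bound follows from Lemma 2.1. Let $P$ be the potential energy of $w$. By Lemma 2.4, the energy of the phase of $w$ in $\mathcal R=\mathcal R(x;L\varepsilon,cr)$ is at least $\mu_{\rho^2}(x;\varepsilon,r)-C-CP^{\alpha/2}$. Hence $P\le C$, the expansion holds, and all the remaining energy is bounded.

By Lemma 2.3, the phase has bounded energy in each dyadic subring of $\mathcal R$. This gives the first bound in (4.5).

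Variations of the phase respect the constraints, so $\operatorname{div}(\rho^2|w|^2\nabla\varphi)=0$ in $\mathcal R$. By (3.2), a square $Q$ receives phase energy at most $C(\ell/t)^{2\alpha}$ from an interior dyadic subring of radius $t\ge\ell$. That subring therefore contributes at most $C(\ell/t)^{2\alpha}$ to the sum of squares. We conclude by summing over dyadic $t$. ∎

**Proposition 7.** Consider a sequence of pinning terms, with $\varepsilon\to0$, such that $\rho^2$ H-converges to $A$ in $\Omega$. Fix $C_0$, a number $L$ at least as large as in Proposition 5, and a compact set $\mathcal K$ of configurations of $d$ distinct points of $\Omega$. For each small $r$, the following hold once the index is large.

1. For all $y\in\mathcal K$, $\ \min F\le\sum_iV_{L,r}(y_i)+W_A(y)+o_r(1)$.
2. If (4.2) holds and $x$ is the configuration of zeros of a minimizer, then $\min F\ge\sum_iV_{L,r}(x_i)+W_A(x)-o_r(1)$.

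Here $o_r(1)\to0$ as $r\to0$, and it depends only on $r,C_0,\mathcal K,A,\Omega,g,b$.

*Proof.* We use three standard facts about H-convergence [JKO]. It is unaffected by perturbations that tend to $0$ in $L^1$. It implies $\Gamma$-convergence of the Dirichlet energies, with recovery sequences that keep the boundary values. It also implies weak convergence of the fluxes of solutions.

By Proposition 1.2, we may exchange $U$ and $\rho$ in compact subsets of $\Omega$ at a cost $o(1)$. Arguing by contradiction, we may assume that the configurations converge.

Let $\varphi^y$ be the phase such that $e^{i\varphi^y}=g$ on $\partial\Omega$ and $\varphi^y-\sum_i\theta_{y_i}$ is $A$-harmonic in $\Omega$. By [BBH, Chapter I], applied in the variable $Tx$,
$$\frac12\int_{\Omega\setminus\bigcup\mathcal E(y_i,r)}A\nabla\varphi^y\cdot\nabla\varphi^y=\pi d\sigma|\ln r|+W_A(y)+o_r(1),\tag{4.6}$$
uniformly on compact sets of configurations.

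*Upper bound.* Modify $\varphi^y$ in $\mathcal E(y_i,2r)$ so that it equals $\theta_{y_i}$ plus a constant on $\partial\mathcal E(y_i,r)$. This changes (4.6) by $O(r)$. Take a recovery sequence for this phase, modifying it only in a fixed subdomain of almost full measure. Fill the holes with minimizers for $V_{L,r}(y_i)$, multiplied by suitable constants of modulus one.

*Lower bound.* Write $v=|v|e^{i\varphi}$ and let $x\to x^*$. By Proposition 5.4, $|v|\to1$ in $L^2$, and $v$ is bounded in $H^1_{\rm loc}(\overline\Omega\setminus\{x_i^*\})$. So $U^2|v|^2$ H-converges to $A$ away from the points $x^*_i$. Moreover $\operatorname{div}(U^2v\times\nabla v)=0$ in all of $\Omega$.

The limit of $\varphi$ is therefore $A$-harmonic away from the $x_i^*$. It has degree $1$ and zero flux around each of them, and bounded energy in dyadic rings. By the expansion of harmonic functions at an isolated singularity, this limit is $\varphi^{x^*}$. Consequently, the energy of $v$ outside the ellipses $\mathcal E(x_i,r)$ is at least the right-hand side of (4.6) at $x^*$, up to $o(1)$.

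It remains to adjust the boundary values in each ellipse. Let $G=\mathcal E(x_i,r)\setminus\mathcal E(x_i,r-r^2)$. For a suitable constant $\omega_i$, the function $\psi=\varphi-\theta_{x_i}-\omega_i$ converges in $L^2$ near $G$ to a function bounded by $Cr$. Let $\zeta$ be a cutoff that goes from $1$ on the inner boundary of $G$ to $0$ on the outer boundary, with $|\nabla\zeta|\le Cr^{-2}$. In $G$, replace $\psi$ by $\zeta\psi$ and $|v|$ by $1-\zeta(1-|v|)$.

By (3.2) and Proposition 5.4, $\int_G|\nabla\varphi|^2\le Cr^\alpha$. Also $\int_G\psi^2|\nabla\zeta|^2\le Cr+o(1)$. The potential energy does not increase, and the gradient energy of the modulus increases by at most $o(1)$. After multiplication by $e^{-i\omega_i}$, the new map is admissible for $V_{L,r}(x_i)$. Thus
$$F(v;\mathcal E(x_i,r))\ge V_{L,r}(x_i)-\pi\sigma|\ln r|-Cr^\alpha-o(1).$$
Adding these bounds to the outer one completes the proof. ∎

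## 5. Proof of Theorems 1, 2 and 3

We drop the index $n$ from $\varepsilon_n$ and $\delta_n$. Let $\ell=\max(\varepsilon,\delta)$, $Y_z=\delta(z+3Y)$ and $k_z=\Gamma_\varepsilon*\mathbf 1_{Y_z}$. In Construction 1, changing the label $\omega_z$ changes $\rho$ by at most $Ck_z$, by Proposition 1.1.

### 5.1 Concentration of the best pinning energy

**Proposition 8.** In the setting of Theorem 1, fix $L\ge1$. There are deterministic numbers $t_n(r)$ such that, for every nonempty bounded open set $O$, every $\eta\in(0,1)$ and small $r$,
$$\limsup_{n\to\infty}\ \mathbb P\Big(\big|\inf_OV_{L,r}-t_n(r)\big|>3\eta\Big)\le\frac C{\eta^2|\ln r|}.$$
Here $C$ depends only on $L$, $O$, $b$ and the law of the labels.

*Proof.* Tile the plane by equal square *blocks* made of whole cells, with side in $[r,2r]$. For a block $B$, let $X_B$ be the infimum of $V_{L,r}$ over $B$, computed after replacing $a_\delta$ by $1$ at distance greater than $2r/b$ from $B$. This replacement changes $V_{L,r}$ on $B$ by at most $Ce^{-cr/\varepsilon}|\ln\varepsilon|=o(1)$.

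The variables $X_B$ have the same law, and each depends on finitely many labels. They are independent for blocks at mutual distance at least $Cr$. Fix one of them and call it $X$.

**Step 1. The influence of the labels.** Let $\Delta_z\ge0$ be the largest increase of $X$ that can be obtained by changing $\omega_z$. We claim that, for every realization,
$$\sum_z\min(1,\Delta_z)^2\le C,\tag{5.1}$$
with $C$ independent of $r$ and of large $n$.

Take $x$ almost optimal for $X$, and let $w$ and $\mathfrak e$ be as in Lemma 6. The map $w$ remains admissible when the medium changes. Hence $\Delta_z\le C\int k_z\,d\mathfrak e$, up to an arbitrarily small error.

For $y''\in Y_z$ we have $k_z(y')\le Ce^{-c|y'-y''|/\ell}$. Therefore
$$\sum_zk_z(y)k_z(y')\le C\int\Gamma_\varepsilon(y-y'')e^{-c|y'-y''|/\ell}dy''\le Ce^{-c|y-y'|/\ell}.$$
For any measure $\mathfrak e'$, it follows that
$$\sum_z\Big(\int k_z\,d\mathfrak e'\Big)^2\le C\sum_Q\mathfrak e'(Q)^2,$$
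where the grid has mesh $\ell$. By (4.5), this controls the part of $\mathfrak e$ outside $B(x,\ell)$. If $\delta\le\varepsilon$, it also controls the part inside.

Suppose now that $\delta>\varepsilon$. Only a bounded number of sites satisfy $\operatorname{dist}(x,Y_z)\le2\delta$, and each contributes at most $1$ to (5.1). For the other sites,
$$\int_{B(x,\delta)}k_z\,d\mathfrak e\le C\Big(1+\ln\frac\delta\varepsilon\Big)e^{-c\operatorname{dist}(x,Y_z)/\varepsilon}\le Ce^{-c'\operatorname{dist}(x,Y_z)/\delta}.$$
This proves (5.1).

**Step 2. The lower tail of $X$ is steep.** A product of copies of a finite probability space satisfies the logarithmic Sobolev inequality
$$\mathbb E\Big[f^2\ln\frac{f^2}{\mathbb Ef^2}\Big]\le C\sum_z\mathbb E\,(f-f^{(z)})_+^2 .$$
Here $f^{(z)}$ is obtained by resampling $\omega_z$, and $C$ depends only on the law of one label [DSC].

Let $\Phi(t)=\mathbb P(X\le t)$. Take $f=\chi(X)$, where $\chi=1$ on $(-\infty,t]$, $\chi=0$ on $[t+\eta,\infty)$, and $\chi$ is affine in between. Then
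$$(f-f^{(z)})_+\le\eta^{-1}\min(1,\Delta_z)\,\mathbf 1_{\{X\le t+\eta\}}.$$
By Jensen's inequality, the left-hand side of the Sobolev inequality is at least $\mathbb Ef^2\cdot\ln(1/\mathbb P(f>0))$. With (5.1), this gives
$$\Phi(t)\ln\frac1{\Phi(t+\eta)}\le\frac C{\eta^2}\,\Phi(t+\eta).\tag{5.2}$$

**Step 3. Conclusion.** Let $t_n=t_n(r)$ be the smallest $t$ with $\Phi(t)\ge r^2$. Apply (5.2) at $t=t_n-2\eta$ and at $t=t_n$. In the second case, distinguish whether $\Phi(t_n+\eta)\le r$ or not. We obtain
$$\Phi(t_n-2\eta)\le\frac{Cr^2}{\eta^2|\ln r|},\qquad\Phi(t_n+\eta)\ge c\,\eta^2r^2|\ln r|.$$
The set $O$ is covered by $Cr^{-2}$ blocks, so a union bound controls the lower deviation. It also contains $cr^{-2}$ blocks with independent variables $X_B$. So the upper deviation has probability at most $e^{-c\eta^2|\ln r|}$. ∎

### 5.2 Proof of Theorem 1

Fix $d$ discs with disjoint closures in $\Omega$. Apply Proposition 8 with $L=1$ and a small $r_0$, to these discs and to a neighborhood of $\overline\Omega$. By Lemma 6, $V_{1,r_0}-M$ is bounded by a constant depending on $r_0$. Hence, with probability at least $1-\kappa/2$, each disc contains a point where $M\le M_*+C(\kappa)$. By (4.1), condition (4.2) then holds with $C_0=C_0(\kappa)$. Proposition 5 gives the quantization, with a constant $L=L(\kappa)$.

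It suffices to prove the other two assertions along a subsequence given by Proposition 1.3. Fix $\eta\ll\kappa$. Choose discs $O_i$ around the points of a minimizer of $W_A$, so small that $W_A\le\min W_A+\eta$ on $O_1\times\dots\times O_d$.

Take $r$ small and then $n$ large. By Proposition 8, outside an event of arbitrarily small probability,
$$\inf_\Omega V_{L,r}\ge t_n(r)-3\eta,\qquad\inf_{O_i}V_{L,r}\le t_n(r)+3\eta\quad\text{for all }i.$$
Proposition 7 then gives
$$d\,t_n(r)+W_A(x)-C\eta\le F(v)\le d\,t_n(r)+\min W_A+C\eta.$$
This proves the location statement. It also proves the energy statement with $t_n(r)$ in place of $e_n$.

Finally, let $e_n$ be a median of $\min F-\min W_A$ for the unit disc with $g(x)=x$. We may run the above argument for that problem with the same $L$ and $r$. This shows that $|e_n-t_n(r)|\le C\eta$ for large $n$. ∎

### 5.3 Proof of Theorem 2

Let $\sigma=\sigma(\varepsilon/\delta)$. By Proposition 4 and Lemma 3, with probability at least $1-\delta$,
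$$\mu_{\rho^2}(x;\Lambda,1)=\pi\sigma|\ln\Lambda|+O(1)\qquad\text{for all }x\in\overline\Omega.\tag{5.3}$$
Passing from elliptic to circular rings costs $O(1)$, by Lemma 2.2. Since $\rho\ge b$, we get
$$M_*\ge\pi\sigma|\ln\Lambda|+\pi b^2\ln\frac\Lambda\varepsilon-C.$$

We claim that each of $d$ fixed disjoint discs contains a point where $M$ attains this bound up to $O(1)$. If $\Lambda=O(\varepsilon)$, every point does. Otherwise $\Lambda=\delta\sqrt{|\ln\delta|}$. For small $c$, a given square of side $c\Lambda$ satisfies $a_\delta\equiv b$ with probability at least $\delta$. Each disc contains at least $c\delta^{-2}/|\ln\delta|$ such squares, depending on disjoint sets of labels. So, with probability at least $1-\delta$, each disc contains a square on which $a_\delta\equiv b$.

Let $y$ be the center of this square. By Proposition 1.1, $\rho\le b+Ce^{-c\Lambda/\varepsilon}$ in $B(y,c\Lambda/4)$. Hence $\mu_{\rho^2}(y;\varepsilon,\Lambda)\le\pi b^2\ln(\Lambda/\varepsilon)+C$, which proves the claim.

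Thus (4.2) holds with a fixed $C_0$. Proposition 5 gives the quantization and (2.2). With (5.3), it also gives
$$\mu_{\rho^2}(x_i;\varepsilon,\Lambda)\le\pi b^2\ln\frac\Lambda\varepsilon+C.$$
Let $\varphi$ be the minimizing phase in this ring, and let $\theta$ be the polar angle. Since $\int|\nabla\varphi|^2=2\pi\ln(\Lambda/\varepsilon)+\int|\nabla(\varphi-\theta)|^2$, we obtain
$$\int(\rho^2-b^2)|\nabla\varphi|^2+b^2\int|\nabla(\varphi-\theta)|^2\le C.$$
Put $\zeta=(\varepsilon^2+|\cdot-x_i|^2)^{-1}$. It follows that $\int_{B(x_i,2\Lambda)}(\rho-b)\zeta\le C$.

Now multiply the equation
$$\rho(a_\delta^2-b^2)=-\varepsilon^2\Delta(\rho-b)+\rho(\rho^2-b^2)$$
by $\chi\zeta$, where $\chi$ is a standard cutoff of $B(x_i,\Lambda)$ in $B(x_i,2\Lambda)$. Since $\varepsilon^2|\Delta(\chi\zeta)|\le C\zeta$, integration by parts gives $\int_{B(x_i,\Lambda)}(a_\delta-b)\zeta\le C$. This implies (2.3). ∎

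### 5.4 Proof of Theorem 3

Put $R_z=\delta t_z$, $\mathbb D_z=B(\delta z,R_z)$, $\xi_z=\beta\ln(R_*/R_z)$ and $\sigma_n=\sigma(\varepsilon/\delta)$, so that $\sigma_n\to\sigma$. Let $O$ be a disc containing the $10$-neighborhood of $\Omega$.

We have $\mathbb P(\xi_z<\xi)\sim\delta^2e^\xi$. So the points $(\delta z,\xi_z)$ converge in law to $\Pi$ on each set $\Omega\times(-\infty,\xi]$. The probability that a disc of radius greater than $NR_*$ meets $O$ is at most $CN^{-\beta}+C\delta^{\beta-2}$.

**Step 1. The medium outside the big discs.** Fix a small $\nu=\nu(\beta)>0$, and let $r_*=\delta^\nu R_*$. Call a disc *small* if $t_z\le\delta^{-\nu}$, *big* if $R_z>\delta^{2\nu}R_*$, and *intermediate* otherwise. The following hold with probability tending to $1$.

(a) Consider the medium made of the small discs only. After grouping the sites into squares of side $\lceil\delta^{-\nu}\rceil$, it is given by Construction 1. By Proposition 4, its defect is at most $\delta^c$ at all scales $t\in[r_*,1]$, provided $3\nu<2/\beta$. Its homogenized matrix is within $\delta^c$ of $\sigma_n\mathrm{Id}$. This follows from Proposition 1.1 and (3.4), since $\mathbb E[t_z^2\mathbf 1_{\{t_z>\delta^{-\nu}\}}]\le C\delta^{\nu(\beta-2)}$.

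(b) The intermediate discs cover a fraction at most $\delta^c$ of every ball in $O$ of radius $t\ge r_*$. Indeed, their areas are independent and at most $\pi\delta^{2\nu}t^2$. The expected total area of those that can meet the ball is at most $C\delta^{\nu(\beta-2)}t^2$. Chernoff's inequality bounds the probability of failure by $e^{-\delta^{-c}}$, and polynomially many balls suffice.

(c) The big discs meeting $O$ have radii at most $\delta^{-\nu}R_*$. Their expected number is $O(\delta^{-2\beta\nu})$, so by a union bound their centers are at least $\delta^{3\beta\nu}$ apart. For small $\nu$, we have $\delta^{-\nu}R_*\le\delta^{c+3\beta\nu}$.

For $x\in\overline\Omega$, let $\mathbb D(x)$ be the big disc meeting $O$ whose center is nearest to $x$. By (c), the other big discs cover a fraction at most $\delta^c$ of each ball in $O$ centered at $x$. Now use Proposition 1.1, (3.5) and $\varepsilon=O(\delta)$. For $r_*\le t\le1$ and $G\subset B(x,4t)$, the defect relative to $\sigma_n\mathrm{Id}$ satisfies
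$$S_{\rho^2}(G,t)\le\delta^c+C\big(t^{-2}|G\cap\mathbb D(x)|\big)^\alpha.\tag{5.4}$$
The terms $\delta^c$ sum to $o(1)$ over all dyadic scales.

**Step 2. The potential up to $O(1)$.** Let $\mathbb D(x)=\mathbb D_z$. By (5.4) and Lemma 3,
$$\mu_{\rho^2}(x;t,1)=\pi\sigma_n|\ln t|+O(1)$$
for $t=\max(R_z,r_*)$. If $|x-\delta z|\ge2R_z$, this also holds for $t=r_*$. Using $\rho\ge b$ below the scale $t$, we get
$$M(x)\ge c_n+\pi(\sigma_n-b^2)\ln\frac{R_*}t-C.$$
At the center of a disc with bounded $\xi_z$, we have $M=c_n+O(1)$.

Consequently $M_*-c_n$ is tight. By (4.1), condition (4.2) holds with probability arbitrarily close to $1$ if $C_0$ is large. Proposition 5 then gives the quantization. It also shows that each zero lies in a ball $B(\delta z_i,2R_{z_i})$ with $\xi_{z_i}$ bounded.

**Step 3. The potential up to $o(1)$.** Consider a sequence of realizations satisfying (5.4), and sites $z$ such that $\xi_z$ is bounded and $\delta z$ stays in a compact subset of $\Omega$. Write $R=R_z$. We claim that, for fixed large $L$ and fixed small $r$,
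$$V_{L,r}(\delta z)\le c_n+\Theta\xi_z+o(1),\qquad\inf_{B(\delta z,2R)}V_{L,r}\ge c_n+\Theta\xi_z-o(1).\tag{5.5}$$

For the upper bound, place the radial vortex in $\mathbb D_z$, normalized to have modulus $1$ on the boundary. By Proposition 1.1, its energy is $b^2(\pi\ln\frac{bR}\varepsilon+\gamma)+o(1)$. Outside $\mathbb D_z$, Lemma 3 and (5.4) give a phase of energy $\pi\sigma_n\ln\frac rR+o(1)$. Adding $\pi\sigma|\ln r|$ gives the first inequality.

For the lower bound, let $x=\delta z+Ry_n$, with $y_n\to y_0$ and $|y_0|\le2$. Let $w$ be a minimizer for $V_{L,r}(x)$. By Lemma 6 and (3.5), replacing $\rho^2$ by $\rho^2|w|^2$ at scales above a fixed multiple of $R$ changes the sum of the defects by $o(1)$. Fix a small $\eta$ and a large $N$. We split $B(x,r)$ into three regions.

*The core.* We use the sharp lower bound of [AP] in the following form. Suppose that maps in the unit disc have standard Ginzburg–Landau energy $O(|\ln\epsilon|)$. Suppose also that they have modulus at least $1/2$ and degree $1$ outside discs shrinking to the center. Then their energy is at least $\pi|\ln\epsilon|+\gamma-o(1)$. Since $\rho\ge b$, this gives
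$$F_\rho(w;B(x,\eta R))\ge b^2\Big(\pi\ln\frac{b\eta R}\varepsilon+\gamma\Big)-o(1).$$

*The outer ring.* By Lemma 3 and (5.4), the energy in $\mathcal R(x;NR,r)$ is at least $\pi\sigma_n\ln\frac r{NR}-o(1)$.

*The middle ring.* Rescale by $R$, and let $p_*=b^2$ in the unit disc and $p_*=\sigma$ outside. In the unit disc, the weight tends to $b^2$ in $L^1$. Outside it, the defect tends to $0$. Take any smooth test function for $p_*$ in (3.1), and correct it outside the unit disc as in Lemma 3. This shows that the energy in $\mathcal R(x;\eta R,NR)$ is at least $\mu_{p_*}(y_0;\eta,N)-o(1)$.

It remains to prove that
$$\liminf_{\eta\to0,\ N\to\infty}\big[\mu_{p_*}(y_0;\eta,N)-\pi b^2|\ln\eta|-\pi\sigma\ln N\big]\ge0.\tag{5.6}$$
Suppose that $|y_0|<1$. Let $k=(\sigma-b^2)/(\sigma+b^2)$ and, in complex notation,
$$H(y)=\begin{cases}b^2\ln|y-y_0|+kb^2\ln|1-\bar y_0y|&\text{if }|y|<1,\\(1+k)b^2\ln|y-y_0|+k\sigma\ln|y|&\text{if }|y|\ge1.\end{cases}$$
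The function $H$ and its flux are continuous across the unit circle, so $\operatorname{div}(p_*^{-1}\nabla H)=2\pi\delta_{y_0}$. Truncate $H$ between its maximum on $\partial B(y_0,\eta)$ and its minimum on $\partial B(y_0,N)$. In (3.1), the truncation gives at least $\pi$ times the difference of these two levels. So the limit in (5.6) is at least $-\pi kb^2\ln(1-|y_0|^2)\ge0$. This expression is the microscopic renormalized energy of a disc computed in [D2].

Suppose that $|y_0|\ge1$. At least half of each circle centered at $y_0$ lies outside the unit disc. Radial test functions in (3.1) then give
$$\mu_{p_*}(y_0;\eta,N)\ge\pi\frac{2b^2\sigma}{b^2+\sigma}|\ln\eta|+\pi\sigma\ln\frac N3,$$
so the limit in (5.6) is $+\infty$. Adding the three regions proves (5.5).

**Step 4. Conclusion.** For distinct sites with $\delta z_i\in\Omega$, put
$$\mathcal H_n(z_1,\dots,z_d)=\sigma W_g(\delta z_1,\dots,\delta z_d)+\Theta\sum_i\xi_{z_i}.$$
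The function $W_g$ is bounded below and blows up at the boundary of the set of configurations. So the minimizers of $\mathcal H_n$ have tight marks $\xi_{z_i}$, and their positions are tight in the set of configurations.

Apply Propositions 1.3 and 7 together with (5.5), and let $r\to0$. We find that $\min F-d\,c_n-\min\mathcal H_n\to0$ in probability. We also find that the sites $z_i$ carrying the zeros minimize $\mathcal H_n$ up to an error that tends to $0$ in probability.

Almost surely, only finitely many subsets of $\Pi$ give a value of (2.4) below any given level. These values are distinct, because the marks have a density. The convergence of the point processes therefore implies convergence in law of the minimum and of the near-minimizers.

Finally let $d=1$. The map $(x,\xi)\mapsto(x,\xi+\sigma W_g(x)/\Theta)$ sends $\Pi$ to a Poisson process with the product intensity $e^{-\sigma W_g(x)/\Theta}dx\,e^\xi d\xi$. The position of its lowest point has density proportional to $e^{-\sigma W_g/\Theta}$. ∎

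## Appendix A. Proof of Proposition 1

The constants $b$ and $1$ are a subsolution and a supersolution, so a solution exists. It satisfies $|\nabla\rho|\le C/\varepsilon$. If $\rho_1$ and $\rho_2$ are solutions for $a_1$ and $a_2$, then $f=\rho_2/\rho_1-1$ satisfies
$$-\varepsilon^2\operatorname{div}(\rho_1^2\nabla f)+\rho_1^2\rho_2(\rho_1+\rho_2)f=\rho_1\rho_2(a_2^2-a_1^2).$$
The zero-order coefficient is at least $2b^4$. By Aronson's Gaussian bound [Ar], the resolvent kernel of $-\varepsilon^2\operatorname{div}(\rho_1^2\nabla\cdot)+2b^4$ is at most $C\Gamma_\varepsilon$. The maximum principle gives Assertion 1, and with it uniqueness.

The function $f=U/\rho-1$ satisfies the same equation in $\Omega$ with zero right-hand side, and it is nonnegative on $\partial\Omega$. Assertion 2 follows from the maximum principle and the barriers $\cosh(c|\cdot-x|/\varepsilon)$.

For Assertion 3, we show that $\mathbb E\int_Y|\varrho_{\tau_n}-\varrho_\tau|\to0$ whenever $\tau_n\to\tau$.

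- For $0<\tau<\infty$, this follows from elliptic compactness and uniqueness.
- For $\tau=0$, apply Assertion 1 at a Lebesgue point $y$ of $a$, comparing $a$ with the constant $a(y)$.
- For $\tau=\infty$, the ergodic theorem gives $a^2(\tau_n\cdot)\rightharpoonup\varrho_\infty^2$ almost surely. Any local uniform limit of $\varrho_{\tau_n}(\tau_n\cdot)$ therefore solves the equation with the constant pinning term $\varrho_\infty$. By uniqueness it equals $\varrho_\infty$.

The homogenized matrix is the limit of $\mathbb EA_p(Q)$ as $Q$ grows, so (3.4) gives the continuity of $A(\cdot)$. By stationarity, $\rho^2-\varrho_\tau^2(\cdot/\delta_n)\to0$ in mean in $L^1_{\rm loc}$, hence almost surely along a subsequence. Finally, $\varrho_\tau^2(\cdot/\delta_n)$ H-converges almost surely to $A(\tau)$ [JKO]. ∎

## Appendix B. Proof of Proposition 4

We use the algebraic rate of Armstrong and Smart, in the form of [AKM, Theorem 2.4]. Suppose that a weight is $\lambda\mathbb Z^2$-stationary and has range of dependence $\lambda$. Then its defect relative to its own homogenized matrix satisfies
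$$\mathbb E\,\mathcal D(Q)\le C(\lambda/h)^\alpha$$
for every square $Q$ of side $h\ge\lambda$, with $C$ and $\alpha$ depending only on $b$. The cited theorem concerns triadic squares. The general case follows by subadditivity, because $\mathcal D$ is one-sided.

**The mean.** Let $h\ge\ell$, and let $\lambda$ be a multiple of $\delta$ comparable to $\sqrt{h\ell}$. Consider a grid of mesh $\lambda$. On each of its squares, replace $\rho$ by the solution for the medium equal to $a_\delta$ on that square and its eight neighbors, and to $1$ elsewhere. The new weight is stationary for the grid, has range $C\lambda$, and differs from $\rho^2$ by at most $Ce^{-c\lambda/\varepsilon}$. Therefore
$$\mathbb E\,\mathcal D_{\rho^2}(Q)\le C(\ell/h)^\alpha.$$

**The fluctuations.** For $k\ge0$, let $t=2^k\Lambda$ and $h=2^{k/8}\ell$. For a ball $B$ of radius $Ct$, put
$$Z=\frac{h^2}{t^2}\sum_{Q\subset B}\mathcal D_{\rho^2}(Q).$$
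Then $\mathbb EZ\le C2^{-\alpha k}$.

By (3.4), changing $\omega_z$ changes $\mathcal D_{\rho^2}(Q)$ by at most
$$C\Big(\frac1{|Q|}\int_Qk_z^{1/\alpha}\Big)^\alpha\le C\frac{\delta^2}{\ell^2}\,e^{-c\operatorname{dist}(Y_z,Q)/\ell}.$$
For $\delta\ge\varepsilon$, this follows from the pointwise bound on $k_z$. For $\delta<\varepsilon$, it follows from Minkowski's inequality, since $\Gamma_1\in L^{1/\alpha}$ with exponential decay.

So $Z$ changes by at most $c_z=C(h/t)^2(\delta/\ell)^2e^{-c\operatorname{dist}(Y_z,B)/\ell}$, and
$$\sum_zc_z^2\le C\Big(\frac h\ell\Big)^4\frac{\delta^2}{t^2}\le\frac{C\,2^{-3k/2}}{|\ln\delta|}.$$
The bounded differences inequality [BLM] gives
$$\mathbb P\big(Z>\mathbb EZ+K2^{-k/4}\big)\le\delta^{\,cK^22^k}.$$
For each $k$, it suffices to consider the $O(\delta^{-2})$ balls centered at points of $t\mathbb Z^2$ near $O$. For large $K$, the sum of these probabilities over all balls and all $k$ is at most $\delta$. Since $h/t\le2^{-7k/8}$, the proposition follows. ∎

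## Appendix C. Each core contains one zero

We complete the proof of Proposition 5. Let $u=Uv=|u|e^{i\varphi}$ and $j=u\times\nabla u$. The field $j$ is divergence free, so $j=\nabla^\perp H$. Since $u\in C^{1,\alpha}_{\rm loc}$ and $\Delta H=2\det\nabla u$, we have $H\in C^2$.

**A curve on which the phase is monotone.** By the energy bounds in Proposition 5.4, there are two circles centered at $x_i$, with radii comparable to $L\varepsilon$ and to $\eta$, on which $\int|\nabla u|$ is bounded. We choose them so that $|v|\ge1/2$ in the ring $G$ between them. The oscillation of $H$ on each circle is bounded. Hence
$$c|\ln\varepsilon|\le\int_G|u|^2|\nabla\varphi|^2=\int_G\nabla^\perp H\cdot\nabla\varphi=2\pi(H_{\rm out}-H_{\rm in})+O(1),$$
where $H_{\rm out}$ and $H_{\rm in}$ are the mean values of $H$ on the two circles.

By Sard's theorem, some regular level set of $H$ contains a Jordan curve $\Sigma\subset G$ that surrounds the core. On $\Sigma$, the field $j=|u|^2\nabla\varphi$ is tangent and nonzero. So $\varphi$ is strictly monotone along $\Sigma$, with total variation $2\pi$. Let $\Omega_i$ be the closed region bounded by $\Sigma$.

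**Nodal sets.** For a unit vector $\xi$, let $f=\xi\cdot u$. It solves $\Delta f+\varepsilon^{-2}(a_\delta^2-|u|^2)f=0$. Each of the sets $\{f>0\}$ and $\{f<0\}$ meets $\Sigma$ in one arc.

Suppose that a component $K$ of one of these sets in $\Omega_i$ does not meet $\Sigma$. Then $u-2f\mathbf 1_K\xi$ is another minimizer, with the same modulus as $u$. So $f\mathbf 1_K$ solves the same linear equation and vanishes on an open set. This contradicts unique continuation. Hence $\{f>0\}$ and $\{f<0\}$ are both connected in $\Omega_i$.

Suppose that $f$ and $\nabla f$ both vanish at an interior point. By the theorem of Hartman and Wintner [HW], at least four sectors of alternating sign meet at that point. By the Jordan curve theorem, this contradicts the connectedness just proved. So $f$ and $\nabla f$ never vanish together, for any $\xi$.

**The index count.** At a zero $z$ of $u$, it follows that $\nabla u(z)$ is invertible. Near $z$,
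$$j(x)=\det\nabla u(z)\,(x-z)^\perp+o(|x-z|),$$
so $z$ is a zero of $j$ of index $+1$. At a point where $u\ne0$, choosing $\xi\perp u$ shows that $j\ne0$. Since $j$ is tangent to $\Sigma$ and does not vanish there, the indices sum to $1$. Therefore $u$ has exactly one zero in $\Omega_i$. ∎
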